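\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{The flex curve and the number of lines on a singular surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Salmon and Clebsch, a complex surface of degree $d$ in $\PP^3$ which is not ruled by lines contains at most $d(11d-24)$ lines. We lower the leading coefficient of that bound for surfaces with arbitrary isolated singularities: such a surface contains at most $d(7d-18)+6(d+d^*)/(3d-4)$ lines, where $d^*$ is its class. That number is less than $9d^2$, and each singular point makes it smaller. On a non-normal surface the same bound holds for the lines which do not meet the singular curves. The proof counts the lines on the curve of flexes of a pencil of plane sections.
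\newline 2020 MSC: 14N10 (14J70, 14J17, 14C17)
\end{abstract}

\maketitle

\section{Introduction.}

Let $S\subset\PP^3$ be an irreducible complex surface of degree $d$ which is not \emph{ruled}, i.e.\ not covered by lines. The points of $S$ where some line has contact of order at least $4$ lie on a curve of degree $d(11d-24)$, the flecnodal curve. Since that curve contains all the lines of $S$, their number is at most
\begin{equation}\label{eq:salmon}
d(11d-24).
\end{equation}
This bound goes back to Salmon \cite{Salmon} and Clebsch \cite{Clebsch}. It requires no hypothesis on the singularities of $S$, which is the reason for its role in incidence geometry (see Guth and Katz \cite{GK} and Koll\'ar \cite{Kollar}). It is attained by the smooth cubics. For large $d$ it is far from the known examples, such as the Fermat surface with its $3d^2$ lines, and one would like to know whether the coefficient $11$ can be lowered.

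For smooth surfaces, Segre \cite{Segre} stated the bound $(d-2)(11d-6)$, Bauer and Rams \cite{BR} proved the bound $11d^2-30d+18$, and Rams and Sch\"utt \cite{RS} obtained $127$ for quintics. Following an argument of Segre, Boissi\`ere and Sarti \cite{BS} reached $d(7d-12)$ under additional assumptions on the configuration of the lines. These methods use the fact that a line of a smooth surface has self-intersection $2-d$ and that the tangent plane moves with degree $d-1$ along it. Both facts fail for a line through a singular point.

For singular surfaces, the case of quartics is understood: by the work of Veniani \cite{Veniani} and of Gonz\'alez-Alonso and Rams \cite{GR}, a non-ruled quartic has at most $64$ lines. In higher degree, to our knowledge, \eqref{eq:salmon} has remained the best general bound, even for surfaces with only nodes.

We denote by $d^*$ the \emph{class} of $S$, which is the degree of the dual surface. By a \emph{singular curve} we mean a $1$-dimensional component of the singular locus. Our main result is:

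\begin{thmx}\label{thm:A}
Let $S\subset\PP^3$ be an irreducible non-ruled surface of degree $d\geq4$ and class $d^*$. The number of lines of $S$ which meet no singular curve is at most
\[
d(7d-18)+\frac{6(d+d^*)}{3d-4}.
\]
\end{thmx}

When the singularities are isolated, all the lines are counted, and the class is given by the Pl\"ucker--Teissier formula (see \cite{Laumon})
\begin{equation}\label{eq:teissier}
d^*=d(d-1)^2-\sum_p(\mu_p+\mu'_p).
\end{equation}
Here $\mu_p$ is the Milnor number of $S$ at the singular point $p$ and $\mu'_p$ is the Milnor number of a general plane section through $p$. Thus the coefficient $11$ can be lowered for all normal surfaces:

\begin{thmx}\label{thm:B}
A non-ruled surface of degree $d\geq 4$ in $\PP^3$ with arbitrary isolated singularities contains at most
\[
9d(d-2)-\frac{4d(d-3)+6\sum_p(\mu_p+\mu'_p)}{3d-4}
\]
lines.
\end{thmx}

We do not expect these bounds to be sharp, and for $d=4$ the general bound $64$ of \cite{GR} is better unless the class is small. We also do not control the lines which meet a singular curve. For non-normal surfaces, the question whether $11$ can be lowered therefore remains open (see Remark \ref{rem:nonnormal}).

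The bound \eqref{eq:salmon} amounts to counting the lines on a plane section of $S$. Each point of that section has two asymptotic directions, and both must be tested. We count the lines on another curve: the locus of flexes of the sections of $S$ by the planes through a general line $M$. That curve is cut out by a form of degree $3d-4$. At each of its points one asymptotic line meets $M$, hence does not lie on $S$, and only the other one has to be tested. The idea of following the second asymptotic direction along a curve on which the first one is known is due to Segre \cite{Segre}, who applied it along a line of $S$ in order to bound the number of lines meeting it.

The difficulty is that the flex curve passes through the singular points of $S$, so that a line may meet it at these points only. We prove a valuative inequality, valid for every type of singularity, which shows that the lines through a point never absorb more than the local contribution of that point to the count. A second phenomenon, absent on smooth surfaces, is that the flex curve may have fixed components. We deal with these by means of polar surfaces.

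Here is the plan of the paper.

In section 2 we introduce the surface of asymptotic lines and three divisors on it. In section 3 we define the flex curve and compute the intersection number which gives the bound. Section 4 contains the local inequality, and section 5 the study of the fixed components. Theorems \ref{thm:A} and \ref{thm:B} are proved in section 6.

Intersection numbers on a normal surface are those of Mumford \cite{Mumford}. They are rational and bilinear. For two effective divisors without common component, they are sums of non-negative local terms $(D\cdot D')_p$. If $D=\dv(g)$ near $p$, then $(D\cdot\Gamma)_p$ is the sum of the orders of $g$ on the branches of $\Gamma$ at $p$; we denote that sum by $\ord_p(g|_\Gamma)$.

\section{The surface of asymptotic lines}

\subsection{Notation and classical facts}

From now on $S=\{f=0\}$ is an irreducible non-ruled surface of degree $d\ge4$. It contains finitely many lines. Let $U\subset S$ be the complement of the singular curves; it is a normal surface. We denote by $N$ the number of lines contained in $U$ and by $C$ their sum. Intersection numbers with $C$ are computed on the normalization of $S$, which is isomorphic to $S$ near $C$.

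For $P\in\CC^4$, let $D^kf_P$ be the $k$-th differential of $f$ at $P$, seen as a symmetric $k$-linear form. Let $p=[P]$ be a smooth point of $S$. Its tangent plane is $\ker Df_P$. The restriction of $D^2f_P$ to $\ker Df_P$ has $P$ in its kernel by Euler's formula; it is the \emph{second fundamental form} at $p$. The tangent lines at $p$ on which it vanishes are the \emph{asymptotic lines}. A line of $S$ is asymptotic at each of its points which is smooth on $S$.

A smooth point is \emph{flat} if its second fundamental form is zero. A \emph{flat curve} is an irreducible curve whose general point is flat.

We use two classical facts.

\begin{enumerate}
\item By the biduality theorem \cite[Chapter 1]{GKZ}, the general fiber of the Gauss map is a linear space. Since $S$ is not ruled, the Gauss map is birational onto the dual surface. In particular, the set $S^\circ$ of smooth points with exactly two asymptotic lines is open and dense.
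\item (Monge, Salmon, Cayley; see \cite{Kollar}.) If through a general point of an irreducible surface there is a line with contact of order at least $4$ at that point, then the surface is ruled.
\end{enumerate}

\subsection{The surface $X$ and the divisors $J$, $F$, $Z$}

Let $X^\circ\to S^\circ$ be the \'etale double cover whose points are the triples $(p,\ell_1,\ell_2)$, where $(\ell_1,\ell_2)$ is an ordering of the asymptotic lines at $p$. It may be disconnected. We choose a smooth projective compactification $X$ of $X^\circ$ such that $B=X\setminus X^\circ$ is a union of curves, and such that the point, the two lines and the tangent plane extend to morphisms
\[
\pi:X\to S,\qquad \ell_1,\ell_2:X\to \mathrm{Gr}(2,4),\qquad \Pi:X\to(\PP^3)^*.
\]
One has $\pi^{-1}(S^\circ)=X^\circ$. Let $H,\sigma_1,\sigma_2,H^*$ be the respective pull-backs of the hyperplane classes. By fact (1),
\begin{equation}\label{eq:squares}
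H^2=2d,\qquad (H^*)^2=2d^*.
\end{equation}
We also consider $\ell_i$ and $\Pi$ as subbundles $\OO(-H)\subset\ell_i\subset\Pi\subset\OO_X^4$, of ranks $2$ and $3$, with first Chern classes $-\sigma_i$ and $-H^*$.

Let $P$ be a local generator of $\OO(-H)$ and let $(P,W)$ be a local frame of $\ell_2$. Let $\eta$ be a local generator of $(\OO_X^4/\Pi)^*$ and $\lambda_i$ a local generator of $(\Pi/\ell_i)^*$. We define regular functions $c_1,c_2,c_3$ by
\begin{equation}\label{eq:c123}
Df_P=c_1\eta,\qquad D^2f_P(V,V)=c_2\,\lambda_1(V)\lambda_2(V)\ \ \text{for }V\in\Pi,\qquad D^3f_P(W,W,W)=c_3 .
\end{equation}
None of them vanishes identically on a component of $X$; for $c_3$ this is fact (2). They are the local equations of three effective divisors, which we call $J$, $F$ and $Z$ respectively. We put
\[
\Omega=3J+3F+Z.
\]

\begin{lem}\label{lem:classes}
The classes of these divisors are
\[
J\equiv(d-1)H-H^*,\qquad F\equiv(d-2)H+2H^*-\sigma_1-\sigma_2,\qquad Z\equiv(d-6)H+3\sigma_2,
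\]
and one has
\[
\Omega\cdot\sigma_1=(7d-18)\,H\cdot\sigma_1+6(d+d^*).
\]
\end{lem}

\begin{proof}
The coefficients of $D^kf$ have degree $d-k$. Moreover, $c_3$ depends only on $W$ modulo $P$, because the lower differentials vanish on $\ell_2$. Thus $c_1,c_2,c_3$ are sections of
\[
\OO((d-1)H)\otimes(\OO_X^4/\Pi),\qquad \OO((d-2)H)\otimes(\Pi/\ell_1)^*\otimes(\Pi/\ell_2)^*,
\]
\[
\OO((d-3)H)\otimes\bigl((\ell_2/\OO(-H))^*\bigr)^{\otimes 3},
\]
where in the first bundle the factor $\OO_X^4/\Pi$ is to be dualized, since $Df_P$ is a linear form on it. The classes of $\OO_X^4/\Pi$, $\Pi/\ell_i$ and $\ell_2/\OO(-H)$ are $H^*$, $\sigma_i-H^*$ and $\sigma_2-H$. This gives the three formulas, and therefore
\[
\Omega\equiv(7d-15)H+3H^*-3\sigma_1 .
\]
The second Chern classes of $\ell_1$ and of $\OO_X^4/\ell_1$ are $H(\sigma_1-H)$ and $H^*(\sigma_1-H^*)$. By Whitney's formula their sum is $\sigma_1^2$. With \eqref{eq:squares} we get
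\[
\sigma_1^2=H\cdot\sigma_1+H^*\cdot\sigma_1-2(d+d^*),
\]
from which the last assertion follows.
\end{proof}

\begin{lem}\label{lem:parabolicline}
Let $E$ be a component of $B$ such that $L=\pi(E)$ is a line of $C$. Then $\ell_1$ is constant on $E$.
\end{lem}

\begin{proof}
At a general point of $L$ the surface is smooth, the second fundamental form is degenerate and $L$ is asymptotic. Therefore $L$ is in the kernel of that form, which means that the tangent plane is constant along $L$. In suitable affine coordinates, $L=\{y=z=0\}$ and $S$ is locally the graph $z=c(x,y)\,y^m$, with $m\ge2$ and $c$ invertible. The second fundamental form is
\[
y^{m-2}\bigl(m(m-1)\,c\;dy^2+O(y)\bigr),
\]
so both asymptotic lines tend to $L$ when $y\to0$.
\end{proof}

\section{The flex curve of a pencil of planes}

Let $M\subset\PP^3$ be a general line. For $i=1,2$, we define
\[
Y_i=\{x\in X:\ \ell_i(x)\text{ meets }M\}.
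\]
It is the pull-back of a Schubert divisor, so $Y_i\equiv\sigma_i$. A general $M$ misses any given line. Hence $M$ meets no line of $S$, and $Y_i$ has the following properties:
\begin{itemize}
\item it avoids any finite subset of $X$ given in advance, so that it contains no curve given in advance;
\item it is disjoint from the components of $B$ on which $\ell_i$ is constant.
\end{itemize}
We write $Y=Y_1$. The curve $\pi_*Y$ is the moving part of the locus of flexes of the sections of $S$ by the planes through $M$.

Let $\Gamma$ be a flat curve. The differential of the Gauss map vanishes along $\Gamma$, thus the tangent plane is constant along $\Gamma$. Let $m_\Gamma$ be the multiplicity of $\Gamma$ in the section of $S$ by that plane. Near a general point of $\Gamma$, the surface is the graph over that plane of a function vanishing to order $m_\Gamma$ along $\Gamma$. The second fundamental form then vanishes to order $m_\Gamma-2$, and in particular $m_\Gamma\geq3$. There are finitely many flat curves, and we put
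\[
G=\sum_{\Gamma\text{ flat}}(m_\Gamma-2)\,\Gamma .
\]

Let $e_0,e_1\in\CC^4$ span $M$. We consider the vector
\[
V(P)=Df_P(e_1)\,e_0-Df_P(e_0)\,e_1
\]
and the form $Q(P)=D^2f_P(V(P),V(P))$, which has degree $3d-4$.

\begin{prop}\label{prop:flex}
On $U$ one has $\dv(Q)=\pi_*Y+G$. Moreover
\[
H\cdot Y+\deg G\le d(3d-4).
\]
\end{prop}

\begin{proof}
On $X$, the vector $V$ lies in $\Pi$. Let us extend $\lambda_i$ to a linear form on $\OO_X^4$. Then
\[
\lambda_i(V)=c_1\bigl(\lambda_i(e_0)\eta(e_1)-\lambda_i(e_1)\eta(e_0)\bigr).
\]
Since $\lambda_i=\eta=0$ are equations of the line $\ell_i$, the second factor is a local equation of $Y_i$. By \eqref{eq:c123} we obtain
\begin{equation}\label{eq:divQ}
\dv(\pi^*Q)=2J+F+Y_1+Y_2 .
\end{equation}
The divisor $J$ lies over the singular locus, so $\pi_*J=0$ on $U$. By the description of flat curves above, $\pi_*F=2G$ on $U$. The curves $Y_1$ and $Y_2$ have no component in $B$ and are exchanged by the involution of $X^\circ$, so $\pi_*Y_1=\pi_*Y_2$. Pushing \eqref{eq:divQ} forward gives the first assertion.

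For the second one, we intersect \eqref{eq:divQ} with the nef class $H$:
\[
2d(3d-4)\ \ge\ H\cdot F+2H\cdot Y\ \ge\ 2\deg G+2H\cdot Y .\qedhere
\]
\end{proof}

Since every line has degree $3d-4$ with respect to $\dv(Q)$, we get
\begin{equation}\label{eq:count}
(3d-4)\,N=C\cdot\pi_*Y+C\cdot G .
\end{equation}
The next two sections bound the two terms on the right.

\section{The lines through a singular or flat point}

\subsection{A valuative inequality}

Let $p\in S$. We choose affine coordinates centered at $p$ and we write the affine equation of $S$ as $f=f_1+\dots+f_d$, with $f_k$ homogeneous of degree $k$. Every $f_k$ vanishes on the lines of $S$ through $p$. Since $S$ is not a cone, the $f_k$ do not all vanish on $S$.

\begin{prop}\label{prop:local}
Let $E\subset X$ be an irreducible curve such that $\pi(E)=\{p\}$ and $\ell_1$ is not constant on $E$. Let $\nu$ be the order of vanishing along $E$. Then
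\[
\min_k\nu(\pi^*f_k)\le\nu(\Omega).
\]
\end{prop}

\begin{proof}
We put
\[
\theta=\min_k\nu(\pi^*f_k),\qquad j=\nu(J),\qquad \varphi=\nu(F),\qquad\tau=\nu(Z),
\]
and we suppose for a contradiction that $\theta>3j+3\varphi+\tau$.

Let $(s,t)$ be local coordinates at a general point of $E$, with $E=\{t=0\}$. In the affine chart, $\pi$ is a vector $\gamma(s,t)=t^a\rho(s,t)\in\CC^3$, with $a\geq1$ and $\rho$ nowhere zero. In this proof $D^kf$ denotes the differential of the affine equation at $\gamma$. Let $T\subset\CC^3$ be the direction of the plane $\Pi$. The three orders have the following meaning:
\begin{itemize}
\item $j$ is the order of $Df$;
\item $\varphi$ is the order of the restriction of $D^2f$ to $T$;
\item $\tau$ is the order of $D^3f(w,w,w)$, for any direction vector $w$ of $\ell_2$ with $\nu(w)=0$.
\end{itemize}

A smooth point which is not flat has at most two asymptotic lines. Since $\ell_1$ is not constant on $E$, the point $p$ is singular or flat. In the first case $j\ge a$, and in the second case $\varphi\geq a$. Thus $a\le j+\varphi$, and our assumption gives
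\begin{equation}\label{eq:three}
\theta-a-j>\varphi+\tau,\qquad \theta-2a>\varphi+\tau,\qquad\theta-3a>\tau .
\end{equation}

Consider the function
\[
\Psi(\xi,s,t)=f(\xi\gamma(s,t))=\sum_k\xi^kf_k(\gamma(s,t)).
\]
It is divisible by $t^\theta$, and so are its derivatives with respect to $\xi$ and $s$. Taking derivatives in $\xi$ at $\xi=1$, we get
\begin{equation}\label{eq:radial}
\nu\bigl(Df(\rho)\bigr)\ge\theta-a,\qquad \nu\bigl(D^2f(\rho,\rho)\bigr)\ge\theta-2a,\qquad \nu\bigl(D^3f(\rho,\rho,\rho)\bigr)\ge\theta-3a .
\end{equation}
Let $n$ be a constant vector transverse to $T$, and write $\rho=r+\varepsilon n$ with $r\in T$. Then $\varepsilon=Df(\rho)/Df(n)$, so that
\begin{equation}\label{eq:eps}
\nu(\varepsilon)\ge\theta-a-j>\varphi+\tau .
\end{equation}
In particular $r=\rho$ along $E$. From \eqref{eq:three}, \eqref{eq:radial} and \eqref{eq:eps} we obtain
\begin{equation}\label{eq:rr}
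\nu\bigl(D^2f(r,r)\bigr)>\varphi+\tau,\qquad \nu\bigl(D^3f(r,r,r)\bigr)>\tau .
\end{equation}
We distinguish two cases.

\smallskip
\emph{First case: $\nu(\lambda_1(r))=0$.} Since $D^2f(r,r)=c_2\lambda_1(r)\lambda_2(r)$ and $\nu(c_2)=\varphi$, we have $\nu(\lambda_2(r))>\tau$. Therefore $\ell_2$ has a direction vector $w$ which is congruent to $r$ modulo $t^{\tau+1}$. By \eqref{eq:rr}, the order of $D^3f(w,w,w)$ is greater than $\tau$, a contradiction.

\smallskip
\emph{Second case: $\nu(\lambda_1(r))>0$.} Along $E$, the line $\ell_1$ is then the line through $p$ with direction $\rho$. As it is not constant, the vector $u=\partial\rho/\partial s$ is independent of $\rho$ at a general point of $E$. Differentiating $f(\gamma)=0$ with respect to $s$ gives $Df(u)=0$. Thus $(r,u)$ is a frame of $T$. At $\xi=1$ one computes
\[
\frac{\partial^2\Psi}{\partial\xi\,\partial s}=t^{2a}D^2f(\rho,u),\qquad
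\frac{\partial^3\Psi}{\partial\xi^2\partial s}=2t^{2a}D^2f(\rho,u)+t^{3a}D^3f(\rho,\rho,u).
\]
Both are divisible by $t^\theta$. Using again \eqref{eq:three} and \eqref{eq:eps}, we get
\begin{equation}\label{eq:ru}
\nu\bigl(D^2f(r,u)\bigr)>\varphi+\tau,\qquad\nu\bigl(D^3f(r,r,u)\bigr)>\tau .
\end{equation}
The restriction of $D^2f$ to $T$ has order $\varphi$, so by \eqref{eq:rr} and \eqref{eq:ru} the order of $D^2f(u,u)$ is exactly $\varphi$. Hence $\nu(\lambda_2(u))=0$, and $\ell_2$ has a direction vector $w=r+\kappa u$ with $\nu(\kappa)\geq0$. The equation
\[
0=D^2f(w,w)=D^2f(r,r)+2\kappa\,D^2f(r,u)+\kappa^2D^2f(u,u)
\]
shows that $\nu(\kappa^2)>\tau$. But
\[
D^3f(w,w,w)\equiv D^3f(r,r,r)+3\kappa\,D^3f(r,r,u)\pmod{\kappa^2},
\]
so the order of $D^3f(w,w,w)$ is greater than $\tau$. This is again a contradiction.
\end{proof}

\begin{rem}
The inequality cannot be improved. At a general node one has $j=a$, $\varphi=\tau=0$ and $\theta=3a$.
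\end{rem}

\subsection{Intersection of the lines with the moving part}

\begin{prop}\label{prop:moving}
For a general line $M$, one has $C\cdot\pi_*Y\le\Omega\cdot Y$.
\end{prop}

\begin{proof}
Only finitely many points $p\in C$ are the image of a curve of $X$. For each of them, let $g_p$ be a general linear combination of the $f_k$. Then $g_p$ vanishes on the lines of $S$ through $p$ but not on $S$. Along each curve $E$ over $p$, the order of $\pi^*g_p$ is the minimum of the orders of the $\pi^*f_k$. We fix these functions before choosing $M$.

The curve $Y$ has no component in $B$, in $\Omega$, in $\pi^{-1}(C)$ or in a divisor $\dv(\pi^*g_p)$. It is therefore enough to prove that for every $p\in C$,
\begin{equation}\label{eq:localclaim}
(C\cdot\pi_*Y)_p\le\sum_{y\in\pi^{-1}(p)}(\Omega\cdot Y)_y .
\end{equation}
We may assume that $p\in\pi(Y)$.

Suppose first that $p\in S^\circ$, and let $y\in Y$ lie over $p$. The map $\pi$ is a local isomorphism at $y$. A line of $S$ through $p$ is either $\ell_1(y)$ or $\ell_2(y)$, and $\ell_1(y)$ is not on $S$ because it meets $M$. Thus $C$ coincides near $p$ with the line $L=\ell_2(y)$. Near $y$, the map $\ell_2$ is constant and equal to $L$ along $\pi^{-1}(L)$, so $c_3$ vanishes on that curve. Hence $\pi^*C\le Z\le\Omega$ near $y$, and \eqref{eq:localclaim} follows from the projection formula.

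Suppose now that $p\notin S^\circ$, and let $y\in Y$ lie over $p$. Then $y$ lies on a component $E$ of $B$, and $\ell_1$ is not constant on $E$. Since $Y$ avoids any given finite set, $E$ is contained in $\pi^{-1}(C)$. By Lemma \ref{lem:parabolicline}, we have $\pi(E)=\{p\}$. For the same reason of generality, $E$ is the only component of $\dv(\pi^*g_p)$ through $y$. Proposition \ref{prop:local} then gives $\dv(\pi^*g_p)\le\Omega$ near $y$. Since $C\le\dv(g_p)$ near $p$, we conclude that
\[
(C\cdot\pi_*Y)_p\le(\dv(g_p)\cdot\pi_*Y)_p=\sum_{y\in\pi^{-1}(p)}(\dv(\pi^*g_p)\cdot Y)_y\le\sum_{y\in\pi^{-1}(p)}(\Omega\cdot Y)_y .\qedhere
\]
\end{proof}

\section{The flat curves}

This section is devoted to the following estimate.

\begin{prop}\label{prop:flat}
For every flat curve $\Gamma$, one has $C\cdot\Gamma\le(7d-18)\deg\Gamma$.
\end{prop}

\subsection{Polar surfaces along a flat curve}

Let $\Gamma$ be a flat curve of degree $\delta$, and let $m=m_\Gamma\geq3$. We take homogeneous coordinates $x_0,x_1,x_2,z$ such that $z=0$ is the tangent plane along $\Gamma$. Then
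\[
f=z\,g+b^mh ,
\]
where $b(x_0,x_1,x_2)$ is the equation of $\Gamma$, the form $h(x_0,x_1,x_2)$ has degree $d-m\delta$ and is prime to $b$, and $g$ has degree $d-1$. The singular points of $S$ on $\Gamma$ are the zeros of $g|_\Gamma$, which is not identically zero.

Let $C'$ be the sum of the lines of $C$ other than $\Gamma$. For $p\in\Gamma\cap U$ and a non-zero rational section $\phi$ of a line bundle on $S$, we put
\[
\langle\phi\rangle_p=\bigl((\dv(\phi)-\ord_\Gamma(\phi)\,\Gamma)\cdot\Gamma\bigr)_p\in\QQ .
\]
That number is additive with respect to products, and it is non-negative if $\phi$ is regular at $p$. If $\ord_\Gamma(\phi)=0$, it is equal to $\ord_p(\phi|_\Gamma)$.

One has $\ord_\Gamma(z)=m$ and $\dv(z)-m\Gamma\le\dv(h)$ on $U$. Thus
\begin{equation}\label{eq:sums}
\sum_p\langle z\rangle_p\le(d-m\delta)\delta,\qquad\sum_p\ord_p(g|_\Gamma)\le(d-1)\delta .
\end{equation}

If $S$ is smooth at $p$, the lines through $p$ lie in the tangent plane $z=0$, so that
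\begin{equation}\label{eq:smoothpt}
(C'\cdot\Gamma)_p\le\langle z\rangle_p .
\end{equation}

If $S$ is singular at $p=(p_0:p_1:p_2:0)$, we use the derivation $\partial_p=\sum p_i\,\partial/\partial x_i$. The polar form $\partial_pf$ vanishes on the lines of $S$ through $p$, and it does not vanish on $S$ because $S$ is not a cone. Therefore
\begin{equation}\label{eq:singpt}
(C'\cdot\Gamma)_p\le\langle\partial_pf\rangle_p .
\end{equation}
Since $b^mh=-zg$ on $S$, we have on that surface
\begin{equation}\label{eq:polar}
\partial_pf=z\,g\left(\frac{\partial_pg}{g}-\frac{\partial_ph}{h}-m\,\frac{\partial_pb}{b}\right).
\end{equation}

\subsection{Flat curves of degree at least $2$}

\begin{lem}\label{lem:nonline}
If $\delta\geq2$, then $C\cdot\Gamma\le(4d-9)\delta$.
\end{lem}

\begin{proof}
Here $C'=C$. Let $p\in\Gamma\cap U$ be a singular point of $S$. By \eqref{eq:polar}, the restriction of $b\,\partial_pf/z$ to $\Gamma$ is $-m\,g\,\partial_pb$, which is not identically zero. Since $\langle b\rangle_p\geq0$, we get
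\begin{equation}\label{eq:nonline}
\langle\partial_pf\rangle_p\le\langle z\rangle_p+\ord_p(g|_\Gamma)+\ord_p(\partial_pb|_\Gamma).
\end{equation}

We compare the last term with the Hessian $\Hess(b)$, a form of degree $3(\delta-2)$ which does not vanish identically on $\Gamma$. Consider a branch of $\Gamma$ at $p$. In suitable affine coordinates centered at $p$ it is parametrized by $(x(t),y(t))$, where $x$ and $y$ have orders $\alpha<\beta$. Along the branch, write $(b_x,b_y)=q(t)\,(-y',x')$, and let $k$ be the order of $q$. We have $k\geq0$: either $\Gamma$ is smooth at $p$ and $\alpha=1$, or $b_y$ vanishes at $p$ and has order at least $\alpha$.

Up to non-zero constants, $\partial_pb$ and $\Hess(b)$ restrict to
\[
xb_x+yb_y=q\,(x'y-xy')
\]
and
\[
b_y^2b_{xx}-2b_xb_yb_{xy}+b_x^2b_{yy}=-q^3(x'y''-x''y').
\]
Their orders are $k+\alpha+\beta-1$ and $3k+\alpha+\beta-3$. So on each branch at $p$, the order of $\partial_pb$ exceeds the order of $\Hess(b)$ by at most $2$.

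By \eqref{eq:sums}, at most $(d-1)\delta$ branches are centered at singular points of $S$. Adding \eqref{eq:smoothpt}, \eqref{eq:singpt} and \eqref{eq:nonline} over all points, we obtain
\[
C\cdot\Gamma\le(d-m\delta)\delta+(d-1)\delta+3\delta(\delta-2)+2(d-1)\delta\le(4d-9)\delta ,
\]
because $m\geq3$.
\end{proof}

\subsection{Flat lines}

\begin{lem}\label{lem:line}
If $\delta=1$, then $C\cdot\Gamma\le6d-15$.
\end{lem}

\begin{proof}
If $\Gamma$ is a component of $C$, then $1=\dv(z)\cdot\Gamma\geq m\Gamma^2$, so $\Gamma^2<1$. In all cases it is therefore enough to prove that $C'\cdot\Gamma\le6d-16$.

Let $R$ be the restriction of $g/h$ to $\Gamma$. It is a homogeneous rational function of degree $m-1$. We choose an affine coordinate $x$ on $\Gamma$ such that $gh$ does not vanish at infinity. Let $p\in\Gamma\cap U$ be a singular point of $S$, with coordinate $x_p$. Since $b$ is linear and vanishes at $p$, we have $\partial_pb=0$. By \eqref{eq:polar} and Euler's formula, the restriction of $\partial_pf/z$ to $\Gamma$ is
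\[
g\cdot\Bigl(m-1-(x-x_p)\frac{R'}{R}\Bigr).
\]
Let $s_p\geq0$ be the order at $p$ of the second factor. It is infinite if and only if $R$ is a constant multiple of $(x-x_p)^{m-1}$. When $s_p$ is finite, \eqref{eq:singpt} gives
\begin{equation}\label{eq:linept}
(C'\cdot\Gamma)_p\le\langle z\rangle_p+\ord_p(g|_\Gamma)+s_p .
\end{equation}

\smallskip
\emph{First case: all the $s_p$ are finite.} We claim that
\begin{equation}\label{eq:sp}
\sum_ps_p\le4d-6-2m .
\end{equation}
The right-hand side is positive since $m\le d$, so we may assume that some $s_p$ is positive. Put
\[
\psi=\frac{R'}{(m-1)R},\qquad\chi=\psi'+\psi^2 .
\]
If $s_p>0$, then $\psi=(x-x_p)^{-1}+c\,(x-x_p)^{s_p-1}+\cdots$ with $c\ne0$, hence
\[
\chi=c\,(s_p+1)(x-x_p)^{s_p-2}+\cdots .
\]
In particular $\chi\neq0$. At infinity $\psi=x^{-1}+c'x^{-2}+O(x^{-3})$, so $\chi=O(x^{-4})$.

Let $A$ be the set of zeros of $gh$ on $\Gamma$; it has at most $2d-1-m$ elements. The quadratic differential $\chi\,dx^2$ has degree $-4$, it is regular outside $A$, and its poles are at most double. Therefore
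\[
\sum_ps_p\le\sum_{p\in A}(\ord_p\chi+2)\le2(2d-1-m)-4 ,
\]
which is \eqref{eq:sp}. With \eqref{eq:sums}, \eqref{eq:smoothpt} and \eqref{eq:linept}, we get
\[
C'\cdot\Gamma\le(d-m)+(d-1)+(4d-6-2m)\le6d-16 .
\]

\smallskip
\emph{Second case: $s_q$ is infinite for some point $q$.} Then $R$ is a multiple of $(x-x_q)^{m-1}$, so $s_p=0$ for $p\ne q$. The points other than $q$ thus contribute at most $(d-m)+(d-1)$ to $C'\cdot\Gamma$.

The directions of the lines of $S$ through $q$ form a finite subset $\Lambda\subset\PP^2$, which is cut out by forms of degree at most $d$. So $\Lambda$ is contained in a complete intersection of two curves of degree $d$, and it imposes independent conditions on the forms of degree $2d-2$. Hence there is a cone of degree $2d-2$ with vertex $q$ which contains all the lines of $C'$ through $q$ and does not contain $\Gamma$. It follows that $(C'\cdot\Gamma)_q\le2d-2$.

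Finally, $g|_\Gamma=R\,h|_\Gamma$ vanishes at $q$ to order at least $m-1$, so the other points contribute in fact at most $2(d-m)$. We obtain
\[
C'\cdot\Gamma\le2(d-m)+2d-2\le4d-8\le6d-16 ,
\]
since $d\geq4$.
\end{proof}

For $d\geq4$, both $4d-9$ and $6d-15$ are at most $7d-18$. Proposition \ref{prop:flat} follows from Lemmas \ref{lem:nonline} and \ref{lem:line}.

\section{The number of lines}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:moving} and Lemma \ref{lem:classes},
\[
C\cdot\pi_*Y\le(7d-18)\,H\cdot Y+6(d+d^*).
\]
By Proposition \ref{prop:flat}, $C\cdot G\le(7d-18)\deg G$. Inserting these inequalities in \eqref{eq:count} and using Proposition \ref{prop:flex}, we obtain
\[
(3d-4)\,N\le(7d-18)(H\cdot Y+\deg G)+6(d+d^*)\le d(7d-18)(3d-4)+6(d+d^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A surface with isolated singularities in $\PP^3$ is irreducible and has no singular curve, so $N$ is the number of all its lines. The result follows from Theorem \ref{thm:A}, formula \eqref{eq:teissier} and the identity
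\[
(7d-18)(3d-4)+6+6(d-1)^2=9(d-2)(3d-4)-4(d-3).\qedhere
\]
\end{proof}

A singular point has $\mu_p+\mu'_p\geq2$. For a normal non-ruled surface which is not smooth, the two bounds compare as follows:

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$d$ & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
$d(11d-24)$ & 155 & 252 & 371 & 512 & 675 & 860\\
\hline
Theorem \ref{thm:B} & 130 & 210 & 307 & 423 & 557 & 708\\
\hline
\end{tabular}
\end{center}

\begin{rem}
The bound of Theorem \ref{thm:A} can be written as
\[
d(7d-12)+6\,\frac{d^*-d(3d-5)}{3d-4},
\]
where the first term is the number considered in \cite{BS}. For a smooth cubic, $d^*=12$ and the formula gives $27$.
\end{rem}

\begin{rem}\label{rem:nonnormal}
A singular curve of $S$ is also a fixed component of $\dv(Q)$. The argument of section 5 does not apply to it. Indeed, a line through a smooth point of a flat curve lies in a fixed plane, whereas the lines meeting a singular curve are subject to no such constraint. In order to lower the coefficient $11$ for all non-ruled surfaces, it remains to bound the contribution of these components to \eqref{eq:count}.
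\end{rem}

\end{document}
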